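# δ-stable minimal hypersurfaces and the Green function of a Schrödinger operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a complete two-sided δ-stable minimal hypersurface in $\mathbb R^{n+1}$ is a hyperplane if $n=5$ and $\delta\ge 4/5$, if $n=6$ and $\delta\ge 24/25$, or if $n\ge7$ and $\delta\ge (n-2)/4$. No properness, curvature bound or volume growth is assumed. The previously known ranges were $\delta>21/22$ for $n=5$ and $\delta\ge1$ for $n=6$.

## 1. Introduction

A minimal immersion $M^n\to\mathbb R^{n+1}$ with second fundamental form $A$ is *δ-stable* if
$$\delta\int_M|A|^2f^2\le\int_M|\nabla f|^2\qquad\text{for all }f\in C_c^1(M).$$
Ordinary stability is the case $\delta=1$, and the condition weakens as $\delta$ decreases. The δ-stable Bernstein problem asks for which $\delta$ every complete two-sided example is flat. The catenoid is $\frac{n-2}{n}$-stable [TZ], so $\delta>\frac{n-2}n$ is necessary.

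**Previous results.** Cheng and Wei [CW] proved flatness for $\delta>3/8$, $2/3$, $21/22$ when $n=3,4,5$ respectively. The first two cases are due to Hong, Li and Wang [HLW1]. These results extend the stable Bernstein theorems of [CL], [CLMS] and [Ma]. The best results known to me are now the following.

- For $n=3,4$, Ranieri [R] obtained the sharp range $\delta>\frac{n-2}n$ by combining [HLW1] with a theorem of Florit-Simon [FS].
- For $n=5$, the best range is still $\delta>21/22$ [CW].
- For $n=6$, Hong, Li and Wang [HLW2] proved flatness for $\delta=1$, using computer-verified algebraic inequalities.
- For all $n\geq3$, *assuming Euclidean volume growth*, flatness holds for $\delta>\max\{\frac{n-2}n,\frac{(n-2)^2}{4(n-1)}\}$ [HLW1, FS]. For $n\ge7$ I know of no explicit range without an additional hypothesis.

**Theorem.** *Let*
$$\delta_5=\frac45,\qquad \delta_6=\frac{24}{25},\qquad \delta_n=\frac{n-2}4\quad(n\ge7).$$
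*For every $n\ge5$, a complete, connected, two-sided, $\delta_n$-stable minimal immersion $M^n\to\mathbb R^{n+1}$ is a hyperplane. Moreover, every compact two-sided $\delta_n$-stable minimal immersion with boundary satisfies $|A|(p)\,d_M(p,\partial M)\le C(n)$.*

This improves the one case of the Cheng–Wei theorem that is not yet sharp, and it strengthens the stable Bernstein theorem in $\mathbb R^7$. For $n\ge 7$, the constant $\delta_n$ exceeds the one known under Euclidean volume growth by less than $1/4$. I do not claim that the constants are optimal. For $n=5$, the range $3/5<\delta<4/5$ is not settled here.

**Method and credit.** The overall scheme is that of [HLW2], which builds on the Green function methods of [Co], [CL] and [CCMMR]. From [HLW2] I take four ideas:

- continuing weighted quartic integrals in the exponent of the weight;
- using the divergence identity for $A^2$;
- testing stability with a joint norm of $|A|$ and the Green gradient;
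- using the sharp isoperimetric inequality at the critical exponent.

There are two new ingredients. First, the Green function of $\Delta$ is replaced by that of $\Delta+(n-2)\varepsilon|A|^2$. For $n=5,6$ we take $\varepsilon>0$. This contributes a favourable $|A|^4$ term, and the boundary term at infinity still has the right sign (Lemma 5). Second, all the identities are combined into one pointwise inequality that diagonalizes along the principal directions. Its positivity reduces to four scalar inequalities, which can be checked by hand.

**Notation.** Throughout, $n\ge5$, $\delta=\delta_n$, and
$$m=n-2,\qquad \sigma=\frac{n-1}n,\qquad a=|A|.$$
We fix $\varepsilon=1/5$ if $n=5$, $\varepsilon=3/20$ if $n=6$, and $\varepsilon=0$ if $n\ge7$. Thus $0\le m\varepsilon<\delta$. Put $d=\delta-m\varepsilon/2$.

## 2. A pointwise inequality

Let $t$ and $\varphi>0$ be smooth functions on an open subset of $M$ such that
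$$\Delta t=m|\nabla t|^2+\varepsilon a^2,\qquad \Delta\varphi+\delta a^2\varphi=0.\tag{1}$$
Write
$$\xi=\nabla t,\qquad s=|\xi|,\qquad H=\nabla^2t,\qquad \omega=\nabla\log\varphi+\tfrac m2\xi.$$
For a real parameter $u\ge0$, put
$$v=1-u,\qquad \eta=m-2v=n-4+2u,\qquad \operatorname{div}_\eta Y=e^{\eta t}\operatorname{div}(e^{-\eta t}Y).$$
Given real numbers $\theta,\ell,\beta,\nu,\tau,j$, set $\mu=\nu-\eta/2$ and $\alpha=2+j-u/\sigma$. Define
$$V=\tfrac12\nabla a^2+\nu a^2\xi-(\theta a^2+\ell\tau s^2)\omega+\ell\Big[H\xi-(\Delta t)\xi+(\alpha+\tfrac\eta2)s^2\xi-2\beta\big(A^2\xi-\tfrac12a^2\xi\big)\Big]\tag{2}$$
and $E=\operatorname{div}_\eta V$.

To state when $E$ is positive, we use three affine functions of $x\in[0,\sigma]$:
$$k(x)=\frac13\Big(1+\frac{2nx}{n+2}\Big),\qquad \psi(x)=\frac{\ell\tau}{\theta}\Big(\beta x+\frac{\varepsilon-\beta}n\Big),$$
$$\begin{aligned}\Gamma(x)={}&\tau d+\varepsilon\Big(1-\frac m2+\frac{2n-5}{n-1}u+\frac{n+2}nj\Big)-2\beta\Big(\frac{mu}{n-1}+\frac jn\Big)\\&+x\Big[2\beta\Big(m+\frac{mu}{n-1}+j\Big)-1\Big].\end{aligned}$$
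Note that $k(0)=1/3$ and $k(\sigma)=n/(n+2)$. Put
$$\begin{aligned}
C_0&=mu\Big(1-\frac u{n-1}\Big)-\frac{m^2\tau}4-\frac{\sigma j^2}{1-\sigma\tau},\\
C_1(x)&=2\nu v-\frac{m^2\theta}4+\ell\,\Gamma(x)-k(x)\mu^2-\frac{\big(k(x)\mu-v-\psi(x)\big)^2}{1/\theta-k(x)},\\
C_2&=\theta d-1+\nu\varepsilon-\ell\Big(\sigma\varepsilon^2-\frac{m\beta\varepsilon}n+\frac{m^2\beta^2}{n(n-1)}\Big).
\end{aligned}\tag{3}$$

Call $(\theta,\ell,\beta,\nu,\tau,j)$ **admissible at $u$** if:

- $0<\theta<\frac{n+2}n$, $\ell>0$ and $0\le\sigma\tau<1$;
- $C_1(0)$, $C_1(\sigma)$ and $C_2$ are positive;
- either $u>0$ and $C_0>0$, or $u=\tau=j=0$.

**Proposition 1.** *For admissible parameters there is a constant $c>0$ such that*
$$E\ge c\big(|\nabla A|^2+a^2|\omega|^2+a^2s^2+a^4\big).\tag{4}$$
*If $u>0$, then also*
$$E\ge c\big(|H|^2+s^4+\tau s^2|\omega|^2\big).\tag{5}$$

*Proof.* **Step 1: the divergence.** By (1),
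$$D:=\operatorname{div}_\eta\xi=2vs^2+\varepsilon a^2,\qquad Q:=-\operatorname{div}_\eta\omega=d\,a^2+|\omega|^2-2v\,\xi\cdot\omega-\tfrac{m^2}4s^2 .$$
Simons' identity [Si] is $\frac12\Delta a^2=|\nabla A|^2-a^4$. The Gauss and Codazzi equations give $\operatorname{Ric}=-A^2$ and $\operatorname{div}A^2=\frac12\nabla a^2$. Hence
$$\begin{aligned}
\operatorname{div}_\eta\big(H\xi-(\Delta t)\xi\big)&=|H|^2-(\Delta t)^2-|A\xi|^2-\eta H(\xi,\xi)+\eta s^2\Delta t,\\
\operatorname{div}_\eta\big(A^2\xi-\tfrac12a^2\xi\big)&=\langle A^2,H\rangle-\eta|A\xi|^2-\tfrac12a^2D .
\end{aligned}$$
Let $X=\mu\xi-\theta\omega$ and $N=\alpha\,\xi\otimes\xi-\beta A^2-\tau\,\xi\odot\omega$, where $\xi\odot\omega=\frac12(\xi\otimes\omega+\omega\otimes\xi)$. Then $E=E_1+\ell E_2$, with
$$\begin{aligned}
E_1={}&|\nabla A|^2+2\langle\nabla A,X\otimes A\rangle+(\theta d-1+\nu\varepsilon)a^4\\&+a^2\big[\theta|\omega|^2-2\theta v\,\xi\cdot\omega+(2\nu v-\tfrac{m^2\theta}4)s^2\big],\\
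E_2={}&|H|^2+2\langle H,N\rangle-(\Delta t)^2+\eta s^2\Delta t+(2\beta\eta-1)|A\xi|^2\\&+\big((\alpha+\tfrac\eta2)s^2+\beta a^2\big)D+\tau s^2Q .
\end{aligned}$$

Work in an orthonormal eigenbasis of $A$, with eigenvalues $\lambda_i$. Since $A$ is trace-free, we can write $\lambda_i^2=x_ia^2$ with $x_i\in[0,\sigma]$.

**Step 2: the terms in $\nabla A$.** Let $P$ be the orthogonal projection of $X\otimes A$ onto the symmetric trace-free 3-tensors. The symmetrization of $X\otimes A$ has squared norm $\frac13(a^2|X|^2+2|AX|^2)$ and trace $\frac23AX$. Removing the trace subtracts $\frac3{n+2}|\frac23AX|^2$ from the squared norm. So $|P|^2=a^2\sum_ik(x_i)X_i^2$. Since $\nabla A$ is symmetric and trace-free,
$$|\nabla A|^2+2\langle\nabla A,X\otimes A\rangle=|\nabla A+P|^2-a^2\sum_ik(x_i)X_i^2 .$$

**Step 3: the terms in $H$.** Denote trace-free parts by $\circ$. Then
$$|H|^2+2\langle H,N\rangle=|H^\circ+N^\circ|^2-|N^\circ|^2+\tfrac1n(\Delta t)^2+\tfrac2n(\Delta t)(\alpha s^2-\beta a^2-\tau\,\xi\cdot\omega).$$
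Let $U=(A^2)^\circ$, with eigenvalues $U_i$. The identity
$$\sum_{i\ne l}\Big(\lambda_i\lambda_l+\frac{U_i+U_l}m+\frac{a^2}{n(n-1)}\Big)^2=\frac m{n-1}a^4-\frac nm|U|^2$$
gives the standard bound $|U|^2\le\frac{m^2}{n(n-1)}a^4$. Also $|(\xi\odot\omega)^\circ|^2\le\sigma s^2|\omega|^2$. Therefore
$$|N^\circ|^2\le\sigma\alpha^2s^4+\frac{m^2\beta^2a^4}{n(n-1)}+\sigma\tau^2s^2|\omega|^2-2\alpha\beta U(\xi,\xi)-2\sigma\alpha\tau s^2\xi\cdot\omega+2\beta\tau U(\xi,\omega).$$
Insert this and $\Delta t=ms^2+\varepsilon a^2$ into $E_2$. Then $E_2-|H^\circ+N^\circ|^2$ is bounded below by the linear combination with the following coefficients.

| Term | Coefficient |
|---|---|
| $s^4$ | $-\sigma m^2+\eta m+v(2\alpha+\eta)+\frac{2\alpha m}n-\sigma\alpha^2-\frac{m^2\tau}4=mu(1-\frac u{n-1})-\sigma j^2-\frac{m^2\tau}4$ |
| $s^2\,\xi\cdot\omega$ | $2\tau(\sigma\alpha-\frac mn-v)=2\sigma\tau j$ |
| $s^2\lvert\omega\rvert^2$ | $\tau(1-\sigma\tau)$ |
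| $a^2s^2$ | $\tau d+\varepsilon(\frac{3\eta}2-2\sigma m+\frac{n+2}n\alpha)+2\beta(v-\frac{m+\alpha}n)=\Gamma(0)$ |
| $\lvert A\xi\rvert^2$ | $2\beta(\eta+\alpha)-1=\Gamma'(0)$ |
| $a^2\,\xi\cdot\omega$ | $-2\tau(\varepsilon-\beta)/n$ |
| $A^2(\xi,\omega)$ | $-2\tau\beta$ |
| $a^4$ | $-\sigma\varepsilon^2+\frac{m\beta\varepsilon}n-\frac{m^2\beta^2}{n(n-1)}$ |

**Step 4: conclusion.** Adding the contributions gives
$$\begin{aligned}E\ge{}&|\nabla A+P|^2+\ell|H^\circ+N^\circ|^2+C_2a^4+a^2\sum_iq_{x_i}(\xi_i,\omega_i)\\&+\ell C_0s^4+\ell\tau(1-\sigma\tau)s^2\Big|\omega+\frac{\sigma j}{1-\sigma\tau}\xi\Big|^2,\end{aligned}\tag{6}$$
where
$$q_x(y,z)=\theta z^2-2\theta\big(v+\psi(x)\big)yz-k(x)(\mu y-\theta z)^2+\big(2\nu v-\tfrac{m^2\theta}4+\ell\Gamma(x)\big)y^2 .$$
The coefficient of $z^2$ is $\theta(1-k(x)\theta)>0$, and $\min_zq_x(1,z)=C_1(x)$. Thus $q_0$ and $q_\sigma$ are positive definite. Since $q_x$ is affine in $x$, it is uniformly positive definite for $x\in[0,\sigma]$.

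All terms in (6) are therefore nonnegative. As $|P|\le Ca(s+|\omega|)$, we obtain (4). If $u>0$, then $C_0>0$, so (6) also controls $s^4$ and $\tau s^2|\omega|^2$. It then controls $|N|^2$ and $(\Delta t)^2$, and hence $|H|^2$. This proves (5). ∎

## 3. Admissible parameters

Let $\bar u=1.55$ for $n=5$, $\bar u=1.5$ for $n=6$, and $\bar u=1$ for $n\ge7$.

**Proposition 2.** *Admissible parameters exist at every $u\in[0,\bar u]$.*

### Proof for n = 5 and n = 6

We partition $[0,\bar u]$ into intervals. On each interval we keep $\theta,\ell,\beta,\nu$ constant and interpolate $\tau,j$ linearly in $u$. Then:

- $C_2$ is constant.
- $C_1(0)$ and $C_1(\sigma)$ are concave in $u$, since each is an affine function minus positive multiples of squares of affine functions.
- $C_0$ is concave in $u$, since $j^2/(1-\sigma\tau)$ is jointly convex on $\{\sigma\tau<1\}$.

It therefore suffices to check the endpoints. In particular, $C_0=0$ at $u=0$ and $C_0>0$ at the next node imply $C_0>0$ in between.

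In the tables the parameters are exact. The entries for $C_0,C_1,C_2$ are the values of (3), rounded down. A pair lists the values at the left and right endpoints.

**The case $n=5$.** Here $\varepsilon=0.2$, $d=0.5$ and $\mu=\nu-\frac12-u$.

| $u$ | 0 | 0.14 | 0.28 | 0.42 | 0.65 | 1 | 1.55 |
|---|---|---|---|---|---|---|---|
| $\tau$ | 0 | 0.13 | 0.273 | 0.415 | 0.655 | 0.94 | 1.19 |
| $j$ | 0 | 0.35 | 0.4 | 0.4 | 0.3 | 0.2 | 0.1 |
| $C_0$ | 0 | 0.003 | 0.003 | 0.002 | 0.008 | 0.005 | 0.003 |

| Interval | $\theta$ | $\ell$ | $\beta$ | $\nu$ | $C_2$ | $C_1(0)$ | $C_1(\sigma)$ |
|---|---|---|---|---|---|---|---|
| [0, 0.14] | 1.23 | 1.3 | 0.4 | 2.3 | 0.0022 | 0.288, 0.026 | 0.017, 0.164 |
| [0.14, 0.28] | 1.2 | 3 | 0.3 | 2.55 | 0.0005 | 0.354, 0.034 | 0.061, 0.361 |
| [0.28, 0.42] | 1.2 | 5 | 0.24 | 2.73 | 0.0004 | 0.352, 0.046 | 0.037, 0.625 |
| [0.42, 0.65] | 1.25 | 8 | 0.2 | 2.92 | 0.0010 | 0.557, 0.103 | 0.066, 1.637 |
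| [0.65, 1] | 1.25 | 11 | 0.16 | 3.22 | 0.0014 | 1.114, 0.305 | 0.147, 1.927 |
| [1, 1.55] | 1.25 | 18 | 0.13 | 4.04 | 0.0009 | 2.582, 0.247 | 0.889, 2.298 |

**The case $n=6$.** Here $\varepsilon=0.15$, $d=0.66$ and $\mu=\nu-1-u$.

| $u$ | 0 | 0.2 | 0.28 | 0.5 | 1.5 |
|---|---|---|---|---|---|
| $\tau$ | 0 | 0.133 | 0.201 | 0.37 | 0.97 |
| $j$ | 0 | 0.5 | 0.5 | 0.5 | 0.25 |
| $C_0$ | 0 | 0.001 | 0.003 | 0.018 | 0.048 |

| Interval | $\theta$ | $\ell$ | $\beta$ | $\nu$ | $C_2$ | $C_1(0)$ | $C_1(\sigma)$ |
|---|---|---|---|---|---|---|---|
| [0, 0.2] | 0.9 | 2 | 0.3 | 3.2 | 0.0005 | 0.795, 0.033 | 0.033, 0.269 |
| [0.2, 0.28] | 0.86 | 5 | 0.21 | 3.6 | 0.0012 | 0.287, 0.006 | 0.032, 0.211 |
| [0.28, 0.5] | 1 | 13 | 0.15 | 3.64 | 0.0012 | 0.018, 0.049 | 0.131, 2.286 |
| [0.5, 1.5] | 1.1 | 18 | 0.12 | 3.6 | 0.0062 | 0.977, 0.549 | 0.617, 5.008 |

For example, for $n=6$ and $u=0$,
$$C_1(\sigma)=6.4-3.6+\tfrac{61}{30}-3.63-\tfrac{36}{13}(0.65)^2=\tfrac1{30}.$$
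In both cases $\theta<\frac{n+2}n$ and $\sigma\tau<1$ throughout. ∎

### Proof for n ≥ 7

Here $\varepsilon=0$, $d=m/4$ and $0\le u\le1$. Take $j=0$, $\nu=\mu+\eta/2$, and
$$\theta=\frac{4n}{m(n-1)},\quad \ell=\frac{3n}2,\quad\beta=\frac4{5m},\quad\mu=\Big(3-\frac4n\Big)v,\quad\tau=\frac{4u}m\Big(1-\frac u{n-1}\Big).$$
Then $\theta<1$, $\tau<1$, $C_0=0$ and $C_2=\frac1{25(n-1)}$. We will show that $C_1(0)$ and $C_1(\sigma)$ are positive. When $u>0$, slightly decreasing $\tau$ then makes $C_0$ positive and preserves the other inequalities.

Write
$$C_1(x)=B+\ell\big(\Gamma(x)-\Gamma(0)\big)-(3v^2-2\mu v+k\mu^2)-\frac{(k\mu-v-\psi)^2}{1/\theta-k},$$
where, using $\frac n{n-1}\le\frac76$,
$$B=\frac1{n-1}-nu+u^2+\frac{3nu}2\Big(1-\frac{u+1.6}{n-1}\Big)\ge\frac1{n-1}+\Big(\frac n2-3.55\Big)u .$$
Put $\varrho=\ell\tau\beta/\theta=\frac{6u(n-1-u)}{5m}\le1.44u$. We use $v^2\le1-u$, and $(y-z)^2\le y^2+z^2$ for $y,z\ge0$.

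At $x=0$ we have $k\mu-v=-\frac{4v}{3n}$, $\psi=-\varrho/n$ and $1/\theta-k\ge\frac23$. Also $3v^2-2\mu v+k\mu^2=\frac{16v^2}{3n^2}$. Hence
$$C_1(0)\ge B-\frac{8v^2+1.5\varrho^2}{n^2}\ge\Big(\frac1{n-1}-\frac8{n^2}\Big)+\Big(\frac n2-3.55+\frac{4.8}{n^2}\Big)u>0 .$$

At $x=\sigma$ we have $\ell(\Gamma(\sigma)-\Gamma(0))=0.9(n-1)+2.4u$ and $0\le\psi=m\varrho/n\le1.2u$. Moreover,
$$\frac1\theta-k=\frac{n^3-5n^2-4n+4}{4n(n+2)}\ge0.29,\qquad 3v^2-2\mu v+k\mu^2=\frac{6n^2-22n+32}{n(n+2)}v^2\le0.4\,nv^2,$$
$$\frac{(k\mu-v)^2}{1/\theta-k}=\frac{16n(n-3)^2v^2}{(n+2)(n^3-5n^2-4n+4)}\le2.7v^2 .$$
With $n=7+z$, the last two bounds reduce to $z^3+8z^2+20z+11\ge0$ and $27z^4+515z^3+3459z^2+8217z+62\ge0$. Thus
$$C_1(\sigma)\ge B+0.9(n-1)+2.4u-(0.4n+2.7)(1-u)-5u\ge\frac1{n-1}+\frac n2-3.6>0 .\qquad∎$$

## 4. The Green function

Suppose that either assertion of the Theorem fails. The standard point-picking argument (see [R, §2] for the δ-stable case) produces a complete, connected, two-sided, δ-stable minimal immersion $M$ without boundary, with a point $o$ such that
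$$a\le2,\qquad a(o)=1.$$
We work on this $M$ and derive a contradiction. By [FCS, Theorem 1], δ-stability gives a function $\varphi>0$ with $\Delta\varphi+\delta a^2\varphi=0$.

Let $L=\Delta+m\varepsilon a^2$, $S=|\mathbb S^{n-1}|$ and $r=d_M(o,\cdot)$. Let $\mathcal D$ be the completion of $C_c^\infty(M)$ in the Dirichlet norm. The Michael–Simon inequality [MS] gives $\mathcal D\subset L^{2n/(n-2)}$. Since $m\varepsilon<\delta$, the quadratic form of $-L$ is bounded and coercive on $\mathcal D$.

Cut off a local fundamental solution of $L$ at $o$, and correct the smooth compactly supported error by an element of $\mathcal D$, using Lax–Milgram. This gives a function $G$ with $-LG=mS\,\boldsymbol\delta_o$, where $\boldsymbol\delta_o$ is the Dirac mass. Near $o$,
$$G=r^{2-n}(1+o(1)),\qquad|\nabla G|=mr^{1-n}(1+o(1)).$$
Away from $o$, the function $G$ has finite Dirichlet energy and lies in $L^{2n/(n-2)}$. Testing with its negative part gives $G\ge0$, and so $G>0$ by the maximum principle.

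Since $a\le2$, the hypersurface is locally a graph over balls of a fixed radius, with uniform estimates. The Harnack inequality and interior gradient estimates then show that $G\to0$ at infinity and that $|\nabla G|\le CG$ away from $o$.

Set
$$t=-\frac1m\log G.$$
Then $t:M\setminus\{o\}\to\mathbb R$ is proper and satisfies (1), and $s$ is bounded on $\{t\ge0\}$. The function $t$ is real analytic and nonconstant, so its critical set and its level sets have measure zero. At a regular value $T$, the divergence theorem gives
$$e^{-mT}\int_{\{t=T\}}s=S+\varepsilon\int_{\{t<T\}}a^2G\ \ge\ S.\tag{7}$$

Define
$$\mathcal M(u)=\int_{\{t\ge0\}}(a^4+s^4)\,e^{-(n-4+2u)t}\in[0,\infty].$$
This is nonincreasing in $u$.

**Lemma 3.** *$\mathcal M(u)<\infty$ for every $u>\bar u$.*

*Proof.* Let $f=f(t)$ be Lipschitz with compact support. Integrate $\operatorname{div}(f^2\xi)=2ff's^2+f^2(ms^2+\varepsilon a^2)$ and apply δ-stability. This gives
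$$\int\Big(mf^2+2ff'+\frac\varepsilon\delta f'^2\Big)s^2\ge0 .\tag{8}$$
Finite Dirichlet energy means that $\int_{\{t\ge0\}}s^2e^{-2mt}<\infty$. So (8) extends to functions $f$ that vanish for $t\le0$ and are multiples of $e^{-mt}$ for large $t$.

Suppose that
$$\eta-m-\frac{\varepsilon\eta^2}{4\delta}>0.\tag{9}$$
Take $f$ continuous, zero for $t\le 0$, linear on $[0,1]$, equal to $e^{-\eta t/2}$ on $[1,T]$, and a multiple of $e^{-mt}$ on $[T,\infty)$. On $\{t>T\}$ the integrand in (8) is $-m(1-m\varepsilon/\delta)f^2s^2\le0$. Thus (8) and (9) bound $\int_{\{1<t<T\}}s^2e^{-\eta t}$ independently of $T$.

Hence $\int_{\{t\ge0\}}s^2e^{-\eta t}<\infty$. Applying δ-stability to cutoffs of $e^{-\eta t/2}$ gives $\int_{\{t\ge0\}}a^2e^{-\eta t}<\infty$. Since $a$ and $s$ are bounded on $\{t\geq0\}$, the same holds with fourth powers.

Condition (9) holds for $n=5$ with $\eta=4.1$, for $n=6$ with $\eta=5$, and for $n\ge7$ with any $\eta>m$. These correspond to $u=1.55$, $u=1.5$ and $u>1$. ∎

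**Lemma 4.** *$\mathcal M(u)<\infty$ for every $u>0$.*

*Proof.* Otherwise $u_*=\inf\{u>0:\mathcal M(u)<\infty\}$ lies in $(0,\bar u]$. Take admissible parameters at $u_*$, so that $\eta=n-4+2u_*$. Put $d\pi=(a^4+s^4)e^{-\eta t}\,d\mathrm{vol}$.

By (2), (4) and (5),
$$E\ge c(a^4+s^4),\qquad |V\cdot\xi|\le C(a^2+s^2)\sqrt E.$$
For compactly supported Lipschitz $f=f(t)$, we have $\int f^2Ee^{-\eta t}=-2\int ff'\,(V\cdot\xi)\,e^{-\eta t}$. The Cauchy–Schwarz inequality therefore gives a constant $K$ with
$$\int f^2\,d\pi\le K\int f'^2\,d\pi .\tag{10}$$

Fix $0<\gamma<u_*$ with $K\gamma^2\le\frac12$. Take $f$ continuous, zero for $t\le0$, linear on $[0,1]$, equal to $e^{\gamma t}$ on $[1,T]$, and equal to $e^{\gamma(2T-t)}$ for $t\ge T$. Since $\mathcal M(u_*+\gamma)<\infty$, inequality (10) holds for this $f$ by approximation, and both sides are finite.

On $\{t>1\}$ we have $Kf'^2\le\frac12f^2$. So $\int_{\{1<t<T\}}e^{2\gamma t}d\pi$ is bounded independently of $T$. Thus $\mathcal M(u_*-\gamma)<\infty$, contradicting the definition of $u_*$. ∎

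For regular values $T$, put
$$I(T)=e^{-(n-4)T}\int_{\{t=T\}}s^3 .$$
We will use Brendle's isoperimetric inequality [B], whose proof applies equally to immersions. It says that a compact smooth domain in a minimal hypersurface of $\mathbb R^{n+1}$ with volume $SR^n/n$ has boundary area at least $SR^{n-1}$.

**Lemma 5.** *$I(T)\to S$ as $T\to-\infty$, and $\int_0^TI\ge ST-C(n)$ for all $T\ge0$.*

*Proof.* At the pole, $se^t\to1$. Together with (7), this gives the first claim.

Define $y(T)$ by $\operatorname{Vol}\{t<T\}=\frac Sn e^{n(T+y)}$. By the coarea formula, $y$ is locally absolutely continuous. For almost every $T$,
$$\int_{\{t=T\}}s^{-1}=Se^{n(T+y)}(1+y'),\qquad \operatorname{Area}\{t=T\}\ge Se^{(n-1)(T+y)}.$$
On the level set, Hölder's inequality gives
$$\Big(\int s\Big)^2\le\int s^3\int s^{-1},\qquad \operatorname{Area}^4\le\int s^3\,\Big(\int s^{-1}\Big)^3.$$
Using (7) in the first of these, we obtain
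$$\frac IS\ge\big(e^{ny}(1+y')\big)^{-1},\qquad \frac IS\ge\big(e^{-(n-4)y/3}(1+y')\big)^{-3}.$$
Where $y<0$, use the first bound and $w^{-1}\ge2-w$. Where $y\ge0$, use the second bound and $w^{-3}\ge4-3w$. In both cases
$$\frac IS\ge1-h(y)y',\qquad h(y)=\begin{cases}e^{ny},&y<0,\\3e^{-(n-4)y/3},&y\ge0.\end{cases}$$
Since $n\ge5$, the function $h$ is integrable on $\mathbb R$. Integrating over $[0,T]$ proves the second claim. ∎

## 5. Proof of the Theorem

Take admissible parameters at $u=0$. Then $\eta=m-2$, $\tau=j=0$ and $\alpha=2$. We have
$$\operatorname{div}_\eta(s^2\xi)=2H(\xi,\xi)+2s^4+\varepsilon a^2s^2,$$
so (2) gives
$$V\cdot\xi=\frac\ell2\big(\operatorname{div}_\eta(s^2\xi)-ms^4\big)+\mathcal R,\qquad|\mathcal R|\le Cas\big(|\nabla A|+a|\omega|+as\big).$$
By (4), $|\mathcal R|\le Cas\sqrt E$ and $|\mathcal R|\le KE$ for some constant $K$.

For compactly supported $f\in C^{1,1}(\mathbb R)$, two integrations by parts and the coarea formula give
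$$\int f(t)Ee^{-\eta t}=\frac\ell2\int_{\mathbb R}(f''+mf')\,I\,dt-\int f'(t)\,\mathcal R\,e^{-\eta t}.\tag{11}$$

Fix $0<\gamma<\min\{1,\frac1{4K}\}$. Define
$$\zeta(t)=1\quad(t\le0),\qquad\zeta(t)=\frac{me^{-\gamma t}-\gamma e^{-mt}}{m-\gamma}\quad(t\ge0).$$
Then $\zeta\in C^{1,1}$ is positive, $|\zeta'|\le\gamma\zeta$, and $\zeta''+m\zeta'=-m\gamma e^{-\gamma t}$ for $t>0$.

Let $\chi_T$ be a smooth cutoff equal to $1$ on $[-T,T]$ and supported in $[-T-1,T+1]$, with uniformly bounded first and second derivatives. Apply (11) to $f=\zeta\chi_T^2$. By Young's inequality,
$$|f'\mathcal R|\le\tfrac12fE+C\zeta\,\chi_T'^2\,a^2s^2 .$$
The integral of the last term against $e^{-\eta t}$ tends to zero as $T\to\infty$. At infinity this follows from $\mathcal M(\gamma/2)<\infty$. At the pole it follows from $a^2s^2e^{-\eta t}=O(r^{2-n})$.

Lemma 4 and the first part of Lemma 5 also give
$$\int_{\mathbb R}(f''+mf')\,I\,dt\ \longrightarrow\ mS-m\gamma\int_0^\infty e^{-\gamma t}I\,dt .$$
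By the second part of Lemma 5,
$$\gamma\int_0^\infty e^{-\gamma t}I\,dt=\gamma^2\int_0^\infty e^{-\gamma T}\Big(\int_0^TI\Big)dT\ge S-C(n)\gamma .$$
Since $E\ge0$ and $\zeta=1$ on $\{t<0\}$, we conclude from (11) that
$$\int_{\{t<0\}}Ee^{-\eta t}\le\ell\, m\,C(n)\,\gamma .$$

Let $\gamma\to0$. Then $E=0$ on the punctured neighbourhood $\{t<0\}$ of $o$, so $a=0$ there by (4). This contradicts $a(o)=1$ and proves both assertions of the Theorem. ∎
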